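# Fair Matrix Editing: A $(3-2/q)$-Approximation and a Matching Lower Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fair Discrete Means Clustering asks to change at most $k$ entries of a matrix with colored rows, so that at most $r$ distinct rows remain and every group of equal rows has the color proportions of the whole matrix. Ganian, Hoang and Wietheger gave a $(5-3/q)$-approximation that is fixed-parameter tractable in $k$, where $q$ is the fairlet size. We improve the ratio to $3-2/q$ for every $q\ge2$ and every domain. We show that this is optimal for each fixed $q\ge 2$, already on binary matrices, unless Densest $\ell$-Subgraph with perfect completeness has a fixed-parameter $o(\ell)$-approximation. We also show that the exact problem is W[1]-hard for every fixed ratio of two or more colors.

## 1 Introduction

Editing a matrix until it has few distinct rows is the same as clustering its rows under Hamming distance. For binary matrices, this task is fixed-parameter tractable in the number $k$ of edits [6], even with constraints on cluster sizes [7]. Over unbounded domains it is W[1]-hard [8].

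Ganian, Hoang and Wietheger [10] added the fairness constraint of Chierichetti et al. [3] and called the resulting problem Fair Discrete Means Clustering (FDMC). They proved that its binary version, 2-FDMC, is W[1]-hard in $k$ plus the fairlet size $q$. They also gave a $(5-3/q)$-approximate fixed-parameter algorithm in $k$, which to our knowledge is the best previous guarantee. Their reduction needs a growing number of colors and excludes no constant ratio above 1.

**Contributions.** We first show that approximation is needed as soon as there are two colors.

**Theorem 1.** *For every fixed ratio of at least two colors, 2-FDMC is W[1]-hard with respect to $k$.*

Unlike the reduction in [10], ours needs instances in which the number of distinct rows must decrease.

*Approximation.* Our main algorithmic result lowers the ratio from $3.5$ to $2$ for two balanced colors, and from $5$ to $3$ in general.

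**Theorem 2.** *On instances with $q\ge2$, over any domain, FDMC has a deterministic $(3-2/q)$-approximate algorithm running in time $2^{O(k^2\log k)}(mn)^{O(1)}$.*

We keep the decomposition into matchings and the rerouting along alternating paths from [10]. That work moves every new center to an input row. We instead enumerate approximate centers, and the rerouting absorbs their error. The enumeration adapts the fractional-cover method of Marx [13], which was applied to clustering in [8].

*Optimality.* In Densest $\ell$-Subgraph with perfect completeness, we are given a graph that contains an $\ell$-clique and seek $\ell$ vertices spanning many edges. Finding $\Omega(\ell)$ edges is trivial, and an $o(\ell)$-approximation has to find $\omega(\ell)$.

**Theorem 3.** *Let $q\ge2$ and $\eta>0$. Suppose that 2-FDMC with $q$ equally frequent colors has a $(3-2/q-\eta)$-approximate fixed-parameter algorithm in $k$. Then Densest $\ell$-Subgraph with perfect completeness has a fixed-parameter $o(\ell)$-approximation in $\ell$.*

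The existence of such approximations for Densest $\ell$-Subgraph is Open Question 9 of [5]. Manurangsi, Rubinstein and Schramm [12] exclude them, even with perfect completeness, under the Strongish Planted Clique Hypothesis. This hypothesis says that, for some $\delta\in(0,1/2)$, a planted $n^\delta$-clique in $G(n,1/2)$ cannot be detected in time $n^{o(\log n)}$. In view of the recently announced refutation of the Exponential Time Hypothesis (see [14]), we use neither that hypothesis nor its gap version.

## 2 Preliminaries

Let $\mathbf M$ be an $m\times n$ matrix with colored rows. A *type* is a vector of length $n$, and $\operatorname{Hamm}$ denotes Hamming distance. A set of rows is *fair* if it has the color proportions of $\mathbf M$. A *fairlet* is a smallest nonempty fair set. It has $q_c$ rows of color $c$ and size $q=\sum_c q_c$, written $\tilde c$ in [10]. Every fair set splits into fairlets.

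We view an edited matrix as a *clustering*. Each row is assigned to a *center*, the type it is edited into, and the *cost* is the total number of edits. A clustering is fair if the rows at each center form a fair set.

> **FDMC**
> **Input:** A matrix $\mathbf M$ with colored rows and positive integers $k,r$.
> **Task:** Find a fair clustering with at most $r$ centers and cost at most $k$.

An *$\alpha$-approximate* algorithm either correctly reports that there is no solution, or returns a fair clustering with at most $r$ centers and cost at most $\alpha k$.

We use *color coding* [1]: given $m$ objects and an integer $t$, one can compute in time $2^{O(t)}m^{O(1)}$ a family of maps into $[t]$ such that every set of at most $t$ objects is mapped injectively by some member. A graph is *$d$-degenerate* if its vertices can be ordered so that each has at most $d$ later neighbors. Every other graph has a subgraph of minimum degree greater than $d$.

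Both reductions designate some input types as *hubs* and others as *sources*. Each source $S$ has a *radius* $\rho_S\ge1$, and

$$\operatorname{Hamm}(S,S')\ge\rho_S+\rho_{S'},\qquad \operatorname{Hamm}(S,Y)\ge\rho_S \tag{1}$$

for every other source $S'$ and every hub $Y$. A clustering *empties* $S$ if no center is at distance less than $\rho_S$ from $S$.

**Lemma 1.** *Let $r=\#\text{hubs}+\#\text{sources}-N$. A clustering with at most $r$ centers, whose cost is less than the number of rows of each hub, empties at least $N$ sources.*

*Proof.* Every hub is a center. By (1), the open balls around the sources are disjoint and contain no hub. So each source that is not emptied accounts for a further center. ∎

## 3 Fixed-Parameter Intractability for Every Color Ratio

*Proof of Theorem 1.* Deciding whether a bipartite graph $(U\cup V,E)$ contains $K_{\ell,\ell}$ is W[1]-hard in $\ell$ [11]. Assume $\ell\ge3$, $|U|,|V|\ge\ell$ and $|E|\ge\ell^2$.

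Reserve a block of columns for each vertex, each edge and one extra symbol $y$. Write $x^j$ for the vector with ones in the first $j$ columns of block $x$, and let juxtaposition denote union of supports. For $u\in U$, $v\in V$ and $e=uv\in E$, create the following sources and hubs.

| Stage | Source | Radius | Fairlets | Left hub | Right hub |
|---|---|---|---|---|---|
| 1 | $y^2u^1$ | $1$ | $\ell$ | $y^2$ | $y^2u^2$ |
| 2 | $y^1u^2$ | $1$ | $\ell$ | $y^2u^2$ | $u^2$ |
| 3 | $u^2v^2e^{\ell-2}$ | $\ell$ | $1$ | $u^2$ | $v^2$ |
| 4 | $v^1$ | $1$ | $\ell$ | $v^2$ | $\mathbf 0$ |

Sources of radius 1 have odd support size, so they are at distance at least 2 from each other. A source of stage 3 is at distance at least $\ell+1$ from them, and at least $2\ell$ from the others of its stage. Each source is at distance exactly its radius from its two hubs, and farther from all other hubs. Thus (1) holds.

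Set $N=\ell^2+3\ell$ and $k=q\ell N$, and choose $r$ as in Lemma 1. Give each hub $k+\ell^2$ fairlets. Then transfer $q_1\ell^2$ rows of color 1 from $\mathbf0$ to $y^2$.

Given a biclique, take the $N$ sources belonging to its vertices and edges. Each sends its rows of color 1 to its right hub and all other rows to its left hub. This is a solution of cost $k$.

Conversely, any solution empties at least $N$ sources, each at cost at least $q\ell$. So it empties exactly $N$, their rows move by exactly the radius, and no other row is edited. The hubs and the remaining sources already form $r$ centers. Hence every edited row goes to one of the two hubs of its source.

Give rows of color 1 charge $1/q_1$, rows of color 2 charge $-1/q_2$, and all others charge 0. Fair sets have charge 0. If a source $S$ sends charge $\varphi_S$ to the right, then it sends $-\varphi_S$ to the left, and $\varphi_S$ is at most its number of fairlets. As all hubs end with charge 0, $\varphi$ is a flow of value $\ell^2$ from $y^2$ to $\mathbf0$.

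The four stages therefore contain at least $\ell,\ell,\ell^2,\ell$ emptied sources. Equality holds throughout, so all of these sources carry positive flow. By conservation, the $\ell^2$ edges of stage 3 have their ends among the $\ell$ vertices of stage 2 and the $\ell$ vertices of stage 4. They form a biclique. ∎

## 4 Parameterized Approximation

We begin with the candidate centers. A type $\zeta$ is *popular* for a row $\tau$ if $\operatorname{Hamm}(\tau,\zeta)\le k$ and some distribution on the rows within distance $k$ of $\tau$ has the following property: in each column where $\zeta$ differs from $\tau$, a random row agrees with $\zeta$ with probability at least $1/4$. Let $\mathcal Z$ be the set of types that are popular for some row.

**Lemma 2.** *The set $\mathcal Z$ has size $2^{O(k^2)}m^5$ and can be computed in time $2^{O(k^2)}(mn)^{O(1)}$.*

*Proof.* We use the entropy argument of Friedgut and Kahn [9]. Fix $\tau$ and describe a type $\sigma$ by $\Delta(\sigma)=\{(j,\sigma_j):\sigma_j\ne\tau_j\}$. For a popular $\zeta\neq\tau$, list $\Delta(\zeta)$ as a tuple $X=(X_1,\dots,X_s)$, where $s\le k$. By Carathéodory's theorem, the witnessing distribution can be supported on at most $s+1$ rows. Each such row $\sigma$ has a *trace* $\{i:X_i\in\Delta(\sigma)\}$. Group the tuples by $s$ and their family of traces. There are $2^{O(k^2)}$ groups.

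Fix a group, and let $\mu$ be the distribution on traces given by one of its members. Each index lies in a $\mu$-random trace with probability at least $1/4$. Let $X$ be uniform in the group. For each trace $I$, the entries of $X_I$ lie in a single set $\Delta(\sigma)$ of size at most $k$, so $X_I$ takes at most $mk^k$ values. Shearer's entropy inequality [4] gives
$$\tfrac14\,\mathbb H(X)\le\mathbb E_{I\sim\mu}\,\mathbb H(X_I)\le\log(mk^k).$$
So the group has at most $(mk^k)^4$ members.

Popularity can be tested by a linear program, and it is preserved when a pair is deleted from $\Delta(\zeta)$. We can therefore generate all popular types from $\tau$ by adding one of at most $mk$ pairs at a time. ∎

From the rows of each input type, set aside as many disjoint fairlets as possible. Call these fairlets *pure* and all remaining rows *loose*. The loose rows form a fair set.

**Lemma 3.** *Every YES-instance with $q\ge2$ has a fair clustering of cost at most $(3-2/q)k$ that splits no pure fairlet and uses at most $r$ centers, all from $\mathcal Z$.*

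*Proof.* Fix a solution and consider a cluster with center $\zeta$. Call a column *weak* if fewer than a quarter of the cluster's rows agree with $\zeta$ there. Pick a row $\tau$ of the cluster, and obtain $\zeta'$ from $\zeta$ by copying the entries of $\tau$ in the weak columns. The uniform distribution on the cluster shows that $\zeta'$ is popular for $\tau$.

Split all clusters into *output fairlets*. For an output fairlet $Q$, let $\zeta'_Q$ be the new center of its cluster and $u(Q)$ the number of weak columns. For a row $e$, let $a(e)$ count its edits in columns that are not weak. With $S_a=\sum_ea(e)$ and $S_u=\sum_Qu(Q)$, we have
$$S_a+\tfrac34qS_u\le k. \tag{2}$$
Moreover, for $e,e'\in Q$,
$$\operatorname{Hamm}(e,\zeta'_Q)\le a(e)+u(Q),\qquad \operatorname{Hamm}(e,e')\le a(e)+a(e')+u(Q). \tag{3}$$
The second bound counts each weak column only once. This saving will pay for the change of centers.

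The *input fairlets* are the pure fairlets together with an arbitrary partition of the loose rows into fairlets. View each row as an edge between its input and output fairlets. The rows of color $c$ form a $q_c$-regular bipartite multigraph. By Kőnig's theorem, the rows split into monochromatic perfect matchings $M_1,\dots,M_q$. Let $e_j(Q)$ be the row of $Q$ in $M_j$, and put $a_j(Q)=a(e_j(Q))$.

Fix $i\in[q]$. Call $Q$ *open* if $e_i(Q)$ is loose, and in that case assign this row to $\zeta'_Q$. Otherwise $e_i(Q)$ lies in a pure fairlet $P(Q)$, and we assign all of $P(Q)$ to $\zeta'_Q$. This places every pure fairlet exactly once.

For each $j\ne i$, form a digraph on the output fairlets with an arc $Q\to Q'$ whenever $Q$ is not open and $e_j(Q')\in P(Q)$. All in- and out-degrees are at most 1. A fairlet $Q$ has no incoming arc exactly when $e_j(Q)$ is loose, and no outgoing arc exactly when it is open. For each path component $Q_0,\dots,Q_t$, assign $e_j(Q_0)$ to $\zeta'_{Q_t}$. The rows $e_i(Q_l)$ and $e_j(Q_{l+1})$ have the same type, so by (3) this costs at most
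$$\sum_{l<t}\big(a_j(Q_l)+a_i(Q_l)+u(Q_l)\big)+a_j(Q_t)+u(Q_t).$$

Every output fairlet has now been replaced by one row from each matching, so the clustering is fair. The terms charged to any $Q$ sum to at most
$$q\big(a_i(Q)+u(Q)\big)+\sum_{j\ne i}\big(a_j(Q)+a_i(Q)+u(Q)\big)=\sum_ja_j(Q)+2(q-1)a_i(Q)+(2q-1)u(Q).$$
Summing over $Q$ and averaging over $i$ gives $(3-2/q)S_a+(2q-1)S_u$. For $q\ge2$ we have $2q-1\le(3-2/q)\cdot\frac34q$, and (2) completes the proof. ∎

The final step is a color-coding argument in the style of [8].

*Proof of Theorem 2.* If $q>k$, the instance can be solved exactly in time $k^{O(k)}(mn)^{O(1)}$ [10, Theorem 2]. Assume $q\le k$. A solution leaves all but at most $k$ output fairlets unedited, so we may reject if there are more than $kq$ loose rows. Branch over the at most $k^{k^2}$ partitions of the loose rows into fairlets. A *block* is one of these loose fairlets, or the union of all pure fairlets of one type.

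Consider the clustering from Lemma 3. The loose rows of each cluster form a fair set, and all pure fairlets of one type may be sent to the same nearest center. So in some branch we may assume that no block is split. Loose blocks have positive cost, and each cluster contains at most one block of cost zero. Hence the clusters of positive cost contain at most $6k$ blocks in total, and every other cluster is a single pure block.

Apply color coding to the pure blocks with $6k$ codes, and give each loose block a code of its own. Try all $k^{O(k)}$ families of disjoint nonempty code sets that cover the codes of the loose blocks. For each set, choose a center in $\mathcal Z$ and one block of each code so that the total cost is minimum. Once the center is fixed, the codes can be treated independently. Leave all unchosen blocks unedited.

The result is always fair. For the right choices, it has no more centers and no larger cost than the clustering above. We output any result that meets the required bounds, and reject if there is none. ∎

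For $q=1$, replacing $1/4$ by a small constant gives ratio $1+\varepsilon$ for every fixed $\varepsilon>0$. Ratio 1 is then possible on binary matrices [6], but not over all domains unless FPT = W[1] [8].

## 5 A Matching Lower Bound

The ratio $3-2/q$ comes from a star whose center holds a fairlet and whose $q$ leaves each lack a different color. Emptying the center costs $q$, repairs all leaves and saves one cluster. Repairing the leaves without the center costs $2(q-1)$, and saving a cluster elsewhere costs another $q$.

We connect many such stars and label them with cliques of a graph $H$. We show that rows moving along a forest cannot do both jobs at once. We then show that if the labels in use span a sparse subgraph of $H$, almost all useful movement takes place on forests.

### 5.1 The Construction

Fix $q\ge2$ and an integer $T\ge3$, and put $\varepsilon=1/T$. In this section, constants in $O(\cdot)$ depend only on $q$. Set
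$$J=T^q,\quad A=T^{3J},\quad p=TA^2,\quad h=T^2Jp,\quad P=hp,\quad R=TP,\quad b=R^2.$$

**A periodic graph.** Let $\Lambda=\{x\in\mathbb Z^q:\sum_cx_c=0\}$ and $g_c=\mathbf e_c-\mathbf e_1$. The *cell* of $x\in\Lambda$ is $(\lfloor x_c/P\rfloor)_c$, and its *class* is $(\lfloor x_c/p\rfloor\bmod T)_c$. Number the possible classes $1,\dots,J$. A point $x$ of class $j$ has radius $\rho(x)=T^{3j}$ and weight $w(x)=A/\rho(x)$.

The graph $\Gamma$ consists of the *lattice vertices* $\Lambda$ and, for each $x\in\Lambda$:

- for each $c\ge2$, a *link*, which is a path of length 2 from $x$ to $x+g_c$;
- a *spider*, which is a new central vertex with $q$ *legs* of length $\rho(x)$, where leg $c$ ends at $x+\rho(x)g_c$.

The vertex $x$ and these new vertices have *base* $x$. The spider inherits the class, radius and weight of $x$. Let $f(v)$ be twice the base of $v$, so that $\sum_cf_c(v)=0$. A *port* is an edge whose ends have bases in different cells. Only the last edge of a link or leg can be a port. Translations by $P\Lambda$ preserve classes and ports, and $\Gamma/P\Lambda$ is a finite simple graph.

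**Covers and names.** A *cover* of a graph $Y$ is a graph with a homomorphism onto $Y$ that is bijective on each neighborhood and has fibers of equal size. The cover $\widehat Y$ has vertex set $V(Y)\times\mathbb F_2^{E(Y)}$, and joins $(u,y)$ to $(v,y+\mathbf e_{uv})$ for each edge $uv$. The metric use of such covers is due to Arzhantseva, Guentner and Špakula [2].

**Lemma 4.** *For every $D$, every finite graph has a computable finite cover of girth greater than $4D$, with a map $\iota$ into binary vectors such that*
$$\min\{\operatorname{dist}(u,v),D\}\le\operatorname{Hamm}(\iota(u),\iota(v))\le\operatorname{dist}(u,v).$$

*Proof.* A cycle of $\widehat Y$ projects to a closed non-backtracking walk that uses every edge an even number of times. So passing to $\widehat Y$ at least doubles the girth. Iterate until $Y$ has girth greater than $4D$, take $\widehat Y$ once more, and let $\iota(u,y)=y$.

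If $(u,y)$ and $(v,y')$ lie in one component, then $y+y'$ is an edge set whose odd-degree vertices are $u$ and $v$ (none if $u=v$). If it has fewer than $D$ edges, it is a forest and hence a $u$–$v$ path. This path lifts to a path between the two vertices. Finally, separate the components by giving each of them $D$ private columns of ones. ∎

Let $\ell_1=b(4R+2)+1$, and let $B$ be a cover of $\Gamma/P\Lambda$ of girth greater than $2\ell_1$. Call the ports of $B$ *slots* and number them $1,\dots,W$. Note that $W$ depends only on $q$ and $T$.

Now let $d$ be a parameter. Put $s=W(d+1)$ and $\ell_2=\ell_1(s^2(4R+2)+1)$. Let $C$ be a cover of $B$ of girth greater than $2\ell_2$, and let $E_i$ be the set of its edges above slot $i$. A vertex $(v,y)$ of $\widehat C$ has the $W$ *names* $\nu_i=(i,y|_{E_i})$. Let $X$ be the set of all names.

Put $L=WPp$, $D=TL$ and $\Omega=\{x\in\Lambda:0\le x_2,\dots,x_q<L\}$. Let $\Gamma_\Omega$ be the union of the links and spiders based in $\Omega$. Take the pairs in $V(\Gamma_\Omega)\times V(\widehat C)$ whose entries have the same image in $\Gamma/P\Lambda$, and join two pairs if they are adjacent in both entries. Apply Lemma 4 to this graph to obtain $G$ and $\iota$.

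The graph $G$ covers $\Gamma_\Omega$, and its non-backtracking walks project to non-backtracking walks in $\widehat C$, $C$ and $B$. It inherits all the notions above, and its names satisfy:

> **(N)** Crossing a port of slot $i$ changes the name $\nu_i$ and no other. The old and new names determine the image of the port in $C$. Other edges change no name.

Let $N$ be the number of spiders in $G$. We call a quantity *negligible* if it is $O(\varepsilon AN)$.

**The reference routing.** We define a routing in $\Gamma_\Omega$ and lift it to $G$. Each spider of weight $w$ sends $w$ rows of color $c$ from its center along leg $c$, for every $c$. For $c\ge2$, let $\lambda_c(x)$ be the sum of $w(y)$ over all $y\in\Omega$ such that $x=y+tg_c$ for some $0\le t<\rho(y)$. The link from $x$ to $x+g_c$ carries $A-\lambda_c(x)$ rows of color $c$, in the reverse direction if this number is negative.

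The legs deliver $w(x)+\lambda_c(x-g_c)-\lambda_c(x)$ rows of color $c\geq 2$ to a point $x\in\Omega$. So if all $x-g_c$ lie in $\Omega$, the net arrival at $x$ is $w(x)$ in every color. At the other $O(AL^{q-2})$ lattice points, net arrivals have absolute value $O(A^2)$. There we add *terminal rows* that raise every color to the largest net arrival. All colors get equally many terminal rows in total. The number $\tau$ of terminal rows in $G$ is $O(A^3N/L)$, so $WP\tau$ is negligible.

Each link carries at most $A^2$ rows. It carries none unless a coordinate of its base is within $A$ of a multiple of $p$, because otherwise $\lambda_c(x)=\rho(x)w(x)=A$. The total length traveled on links is therefore $O(A^3N/p)$, which is negligible. Likewise there are $O(A^3N/P)$ port crossings, and $h$ times this number is negligible. Define
$$k=(\text{total length of the routing})+2h\cdot\#\text{port crossings}+Wh\tau=(q+O(\varepsilon))AN. \tag{4}$$

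A row of color $c$ that moves from $u$ to $v$ makes *progress* $f_c(v)-f_c(u)$. Let $\Phi=-\sum f_c(v)$, summed over the terminal rows with their colors $c$ and positions $v$. At each vertex, net arrivals and terminal rows together are equal in all colors. Since $\sum_cf_c=0$, the routing has total progress $\Phi$. Each spider contributes $2(q-1)A$, so
$$\Phi\ge(2q-2-O(\varepsilon))AN. \tag{5}$$

**The matrix.** Let $H$ be a graph in which every vertex has been given a name from $X$. A *label* of $v\in V(G)$ is a clique $a=(a_1,\dots,a_W)$ of $H$ in which $a_i$ has name $\nu_i(v)$. We only use namings for which every $v$ has a label.

The type $\langle v,a\rangle$ consists of $\iota(v)$ followed by $h$ columns for each vertex of $H$. These columns hold ones exactly for the members of $a$. We call $v$ the *position* of the type. The matrix contains:

- for each lattice vertex $v$ and each label $a$ of $v$, a hub $\langle v,a\rangle$ with $3k$ rows of each color;
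- for each spider with center $v$, radius $\rho$ and weight $w$, and each label $a$ of $v$, a source $\langle v,a\rangle$ of radius $\rho$ with $w$ rows of each color;
- the terminal rows, with types $\langle v,\emptyset\rangle$.

Condition (1) holds because $h,D\ge2A$. Choose $r$ as in Lemma 1.

**Lemma 5.** *If $H$ has a clique containing every name, then this is a YES-instance.*

*Proof.* Take one vertex of each name from the clique. This selects a label for every vertex of $G$. Perform the reference routing on the selected types, and move each terminal row to the selected hub at its position. All hubs end up fair, while the terminal types and $N$ sources disappear. The cost is at most $k$ by (N) and (4). ∎

### 5.2 Flows on Forests

**Lemma 6.** *Let $\pi$ be a walk in $G$ from $u$ to $v$. Then $\|f(v)-f(u)\|_\infty\le|\pi|+O(A)$. Moreover, for every class $j$,*
$$\|f(v)-f(u)\|_\infty\le\#\{\text{steps of }\pi\text{ outside spiders of class }j\}+3\varepsilon|\pi|+O(p).$$

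*Proof.* If $\pi$ has no lattice vertex, then $f$ is constant on it. Otherwise trim $\pi$ to its first and last lattice vertices, at an error of $O(A)$. Between consecutive visits to lattice vertices, the walk stays in one link or spider, and each $f_c$ changes by at most the number of steps. This proves the first bound.

Fix $c$. On the ends of the legs of class-$j$ spiders, $f_c$ takes values in a set $K$ formed by intervals of length $6p$ with period $2Tp$. Let $\psi:\mathbb R\to\mathbb R$ be continuous with slope 0 on $K$ and slope 1 elsewhere. Passing through a class-$j$ spider does not change $\psi\circ f_c$, and every other passage changes it by at most its length. An interval of length at most $|\pi|$ meets $K$ in measure at most $3\varepsilon|\pi|+6p$. The second bound follows. ∎

For $\xi\in\mathbb R^q$, define the seminorm $\|\xi\|_*=\min_{t\in\mathbb R}\|\xi-t\mathbf1\|_1$. Then $\xi\cdot x\le\|\xi\|_*\|x\|_\infty$ whenever $\sum_cx_c=0$.

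A *flow* assigns a vector $z(u,v)=-z(v,u)\in\mathbb R^q$ to each edge. Its *progress* is $\sum_{uv}z(u,v)\cdot(f(v)-f(u))$, and its *imbalance* is $\sum_v\|\sum_uz(v,u)\|_*$. An edge $e$ is *matched* if it lies in a spider of weight $w$ and $\varepsilon w\le\|z(e)\|_*\le w/\varepsilon$. The next lemma says that, on a forest, matched edges contribute almost no progress.

**Lemma 7.** *A flow $z$ of imbalance $\beta$ on a subforest of $G$ has progress at most*
$$\sum_{e\text{ unmatched}}\|z(e)\|_*+O(\varepsilon)\sum_e\|z(e)\|_*+O(\varepsilon h)\beta.$$

*Proof.* Root each tree. Working upward, we decompose $z$ into *packets*, which are vectors traveling toward the root. At a non-root vertex $v$, collect the packets arriving from its children and add a new packet $\sum_uz(v,u)$. Their sum is the flow $\xi$ from $v$ to its parent. Let $\mu$ be the sum of their seminorms. If $\|\xi\|_*\ge(1-\varepsilon)\mu$, they all continue. Otherwise they all stop, and a single new packet $\xi$ starts. At a root, all packets stop.

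Let $\mu_e$ be the total seminorm of the packets on edge $e$. Then
$$\|z(e)\|_*\le\mu_e\le\|z(e)\|_*/(1-\varepsilon),$$
and $\mu_e$ is nondecreasing along the route of each packet. Every packet is replaced at most once. So the total seminorm $\mathcal M$ of all packets satisfies $\mathcal M\le\beta+(1-\varepsilon)\mathcal M$, that is, $\mathcal M\le T\beta$.

A matched edge in a spider of weight $w$ has $\mu_e\in[w/T,2Tw]$. These intervals are disjoint for different classes. Each route therefore splits into at most $J$ subpaths, in each of which all matched edges have the same class. By Lemma 6, a packet $\xi$ with route $\pi$ makes progress at most
$$\|\xi\|_*\big(\#\{\text{unmatched edges of }\pi\}+3\varepsilon|\pi|+O(Jp)\big).$$
Sum over all packets and use $TJp=\varepsilon h$. ∎

### 5.3 Near and Far Edges

Fix a set $\Sigma$ of at most $s$ names and an integer $t$ with $R<t\le2R$. A port of slot $i$ is *relevant* to a vertex $v$ if $\nu_i(v)\notin\Sigma$, or if the $i$-th names of both ends of the port lie in $\Sigma$. Call $v$ *near* if it is within distance $t$ of an end of a port relevant to it, and *far* otherwise.

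An edge that is not a port is *near* if both ends are near, *far* if both ends are far, and *mixed* otherwise. For a walk $\pi$, put
$$\operatorname{wt}(\pi)=|\pi|/R+\#\{\text{mixed steps of }\pi\}.$$

**Lemma 8.**

1. *For fixed $\Sigma$, each edge is mixed for at most one value of $t$.*
2. *If a tuple $\nu$ of names has at most $b$ entries outside $\Sigma$, then the near vertices with names $\nu$ induce a forest.*
3. *A non-backtracking walk $\pi$ has at most $1+\operatorname{wt}(\pi)$ maximal runs of far edges.*
4. *There is a map $\phi:V(G)\to[-2P,2P]^q$ with $\sum_c\phi_c=0$ and the following property. On any walk $\pi$ from $u$ to $v$, a row of color $c$ makes progress at most $\phi_c(v)-\phi_c(u)+4P\operatorname{wt}(\pi)$ on far edges.*

*Proof.* (1) The ends of an edge that is not a port have the same relevant ports. Their distances to this set differ by at most 1.

(2) All these vertices have the same relevant ports. Those of the first kind lie above at most $b$ edges of $B$. By (N), those of the second kind lie above at most $s^2$ edges of $C$.

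A path with $\ell_1$ vertices projects to a shortest path in $B$. So at most $4R+2$ of its vertices are within distance $2R$ of ports above a given edge of $B$. The same holds for paths with $\ell_2$ vertices and edges of $C$.

Any cycle contains a path with $\ell_2$ vertices. Split this path into $s^2(4R+2)+1$ subpaths with $\ell_1$ vertices each. One subpath stays at distance greater than $2R$ from all ports of the second kind. One of its vertices is also at distance greater than $2R$ from all ports of the first kind. Hence the cycle cannot consist of near vertices with names $\nu$.

(3) Consider a subwalk of length at most $R$ between far vertices $u$ and $v$. Suppose it contains a port of slot $i$. By the girth of $B$, it contains only one, so the ends of that port have names $\nu_i(u)$ and $\nu_i(v)$. The port is relevant to neither $u$ nor $v$, so both names lie in $\Sigma$. But then it is relevant to both, a contradiction.

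Thus each gap between consecutive runs either is longer than $R$, or has no port and starts with a mixed edge. In both cases it has weight at least 1.

(4) Let $\omega_c(\pi)$ be the progress of color $c$ on the far edges of $\pi$. Each run stays within one cell, so (3) gives $\omega_c(\pi)\le2P(1+\operatorname{wt}(\pi))$. This holds for all walks, since canceling a backtrack preserves $\omega_c$ and does not increase the weight.

Let $\psi_c(v)\in[0,2P]$ be the supremum of $\omega_c(\pi)-2P\operatorname{wt}(\pi)$ over all walks ending at $v$. Appending a $u$–$v$ walk $\pi$ or its reverse shows that
$$|\psi_c(v)-\psi_c(u)-\omega_c(\pi)|\le2P\operatorname{wt}(\pi).$$
Since $\sum_c\omega_c=0$, we can take $\phi_c=\psi_c-\frac1q\sum_{c'}\psi_{c'}$. ∎

### 5.4 Cheap Clusterings Reveal Dense Subgraphs

Consider a fair clustering of the constructed matrix with at most $r$ centers and cost $\kappa\le3k$. Split its clusters into fairlets. Call the fairlets of positive cost, and their rows, *active*. The labels of active rows contain at most $3kqW$ vertices of $H$. Let $H'$ be the subgraph they induce.

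**Lemma 9.** *If $H'$ is $d$-degenerate, then $\kappa\ge(3q-2-O(\varepsilon))AN$.*

*Proof.* Inactive fairlets consist of equal rows, so the active rows of each hub or source form a fair set. Note also that $\varepsilon\kappa$ is negligible.

**Step 1: Replacing edits by paths.** Consider an active fairlet of cost less than $D$. Let its rows have positions $v_c$ and receive $\delta_c$ edits. By Lemma 4, $\operatorname{dist}(v_c,v_{c'})\le\delta_c+\delta_{c'}<D$ for $c\ne c'$. By the girth of $G$, the shortest paths between these positions form a tree. In this tree, the balls of radius $\delta_c$ around $v_c$ intersect pairwise, so they have a common vertex by the Helly property. Give each row the path to this vertex. The length of the path is at most the row's number of edits.

Rows in fairlets of cost at least $D$ get empty paths. For such a fairlet, $|\sum_cf_c(v_c)|=O(L)=O(\varepsilon D)$. The sum of $f_c$ over the starts of all paths is $-\Phi$, and the sum over their ends is negligible. So the total progress is $\Phi$, up to a negligible error.

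Call an active fairlet, and its rows, *short* if it costs less than $h$ and has no terminal row. Otherwise call it *long*. Write $\kappa=\kappa_{\rm short}+\kappa_{\rm long}$. There are at most $\kappa/h+\tau$ long fairlets, so an error of $O(\varepsilon h)$ for each of them is negligible in total.

The rows of a short fairlet share one label $a$. A shortest path between two of their positions has length less than $h$, so it has at most one port of each slot. Its ends have the same names, so by (N) it has no port at all. Thus the paths of short rows avoid ports, and all their vertices have the names of $a$.

**Step 2: Choosing the sets of names.** Fix a degeneracy order of $H'$. Choose $t$ uniformly from $\{R+1,\dots,2R\}$. Independently, put each slot into a set $I$ with probability $1/R$. For an active label $a$, let $\Sigma(a)$ consist of the names of the vertices $a_i$ with $i\in I$ and of their later neighbors in $H'$. Then $|\Sigma(a)|\le s$. Put $\Sigma(\emptyset)=\emptyset$. We classify the edges on each row's path using $t$ and the set $\Sigma$ of that row's label.

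Call $a$ *bad* if more than $b$ of its names lie outside $\Sigma(a)$. Since $a$ is a clique, this requires that $I$ miss the slots of its $b$ earliest vertices. That has probability at most $(1-1/R)^b\le1/R$. Consider three quantities:

- Let $Z_1$ be the total weight of all paths. By Lemma 8(1), $\mathbb EZ_1\le2\kappa/R$.
- Let $Z_2$ be the total length of the paths of rows with bad labels. Then $\mathbb EZ_2\le\kappa/R$.
- Let $Z_3$ count the active fairlets without terminal rows in which two rows have different sets $\Sigma$. This requires $I$ to contain a slot in which the labels differ. Each such slot costs the fairlet at least one edit, so $\mathbb EZ_3\le\kappa/R$.

Fix an outcome with $Z_1+Z_2+Z_3\le4\kappa/R$. Then $P(Z_1+Z_2+Z_3+\tau+\kappa/D)$ is negligible.

**Step 3: Progress on far edges.** Apply Lemma 8(4) to every path, using one map $\phi$ for each set $\Sigma$. The $\phi$-terms at the starts cancel within each hub or source, which leaves only the $\tau$ terminal rows. The terms at the ends cancel within each fairlet, with at most $Z_3+\tau+\kappa/D$ exceptions. So the total progress on far edges is at most $O(P)(Z_1+Z_3+\tau+\kappa/D)$, which is negligible.

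**Step 4: Progress on the other edges.** By Lemma 8(3), deleting the far edges from the path $\pi$ of a long row leaves at most $2+\operatorname{wt}(\pi)$ subpaths. By Lemma 6, each makes progress at most its length plus $O(A)$. Since $A\le\varepsilon h$, long rows contribute at most $\kappa_{\rm long}$ plus a negligible amount.

Each step makes progress at most $2A$. So the mixed steps of short rows, and the near steps of short rows with bad labels, contribute at most $2A(Z_1+Z_2)$. This is negligible.

For each label $a$, let $z^a$ be the net flow of the short rows with label $a$, where a row of color $c$ carries $\mathbf e_c$ along its path. Short rows end in fair groups. They also start in fair groups, except for the rows that belong to long fairlets. So the imbalances of all $z^a$ sum to at most the number of long rows. Put
$$U=\sum_a\ \sum_{e\text{ unmatched in }z^a}\|z^a(e)\|_*.$$

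Restricting these flows to near edges increases the total imbalance by at most $2Z_1$. If $a$ is not bad, the restricted flow lies on a forest by Lemma 8(2). By Lemma 7, these restricted flows together have progress at most $U$ plus a negligible amount. Collecting all contributions, we obtain
$$\Phi\le U+\kappa_{\rm long}+O(\varepsilon AN). \tag{6}$$

**Step 5: Paying for the emptied sources.** Let $n^a(e)\ge\|z^a(e)\|_*$ be the number of short rows with label $a$ that use edge $e$. The *excess* of a row is its number of edits minus the length of its path. Then $\kappa_{\rm short}$ is the sum of all $n^a(e)$ and of the excesses of all short rows.

By Lemma 1, we can choose $N$ emptied sources. Let $S=\langle v,a\rangle$ be one of them, with radius $\rho$ and weight $w$. Let $\kappa_S$ be the sum of $n^a(e)$ over the edges of its spider, plus the excesses of the short rows of $S$. Let $U_S\le\kappa_S$ be the part of $U$ given by this label and these edges.

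Each of the $qw$ rows of $S$ receives at least $\rho$ edits. If it is short, it contributes at least $\rho$ to $\kappa_S$, because a path from $v$ needs $\rho$ steps to leave the spider. If $n_S$ rows of $S$ are long, it follows that $qA\le\kappa_S+An_S$.

No row starts at an inner vertex of a leg, so $\|z^a(e)\|_*$ is constant along each leg. There are two cases.

- If this value exceeds $w/\varepsilon$ on some leg, then $\kappa_S\ge A/\varepsilon$. Hence $U_S+qA\le(1+q\varepsilon)\kappa_S$.
- Otherwise every unmatched edge of the spider has value less than $\varepsilon w$, so $U_S\le\varepsilon qA$. Hence $U_S+qA\le\kappa_S+An_S+\varepsilon qA$.

The amounts $\kappa_S$ are disjoint parts of $\kappa_{\rm short}$, and each remaining term of $U$ is bounded by its own $n^a(e)$. Therefore
$$U+qAN\le\kappa_{\rm short}+O(\varepsilon AN). \tag{7}$$
Inequalities (5), (6) and (7) prove the lemma. ∎

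*Proof of Theorem 3.* By (4), we can fix $T$, depending only on $q$ and $\eta$, so that the bound of Lemma 9 exceeds $(3-2/q-\eta)k$. Then $W$ is a constant, while $G$, $X$ and $k$ are computable from $d$. The matrix can be built in time $g(d)|V(H)|^{O(W)}$ for a computable function $g$. Put $\ell(d)=\max\{|X|,3kqW\}$.

Suppose $H$ has a clique of size $|X|$. Run the assumed algorithm on the instances given by all namings from color coding. By Lemma 5, it returns a clustering for at least one of them. By Lemma 9, the corresponding graph $H'$ is not $d$-degenerate. So in time fixed-parameter in $d$, we find a subgraph of $H$ with at most $\ell(d)$ vertices and minimum degree greater than $d$.

Now let $H$ contain an $\ell$-clique. Choose the largest $d\le\ell$ with $2\ell(d)\le\ell$. For large $\ell$ it exists, and it tends to infinity with $\ell$. Repeatedly find a subgraph as above and delete its vertices, until at least $\ell/2$ vertices have been deleted. Before each round, a clique of size at least $\ell/2\ge|X|$ remains. In the end, at most $\ell$ vertices have been deleted, and they span at least $d\ell/4$ edges of $H$. This is an approximation with ratio at most $2\ell/d=o(\ell)$. ∎

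## 6 Concluding Remarks

For each fairlet size $q\ge2$, Theorems 2 and 3 identify $3-2/q$ as the best fixed-parameter approximation ratio, provided that Densest $\ell$-Subgraph with perfect completeness has no fixed-parameter $o(\ell)$-approximation. We have not derived this lower bound from FPT ≠ W[1] alone, under which we prove only the exact hardness of Theorem 1. The lower bound also uses equally frequent colors. Whether a prescribed unequal color ratio such as $1:2$ allows a better guarantee remains open.
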